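# The Capacity Region of the Three-User MIMO Broadcast Channel with Private and Common Messages to Within a Constant Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-user multiple-input multiple-output (MIMO) Gaussian broadcast channel with the general message set, that is, with one message for each of the seven nonempty subsets of receivers. Under perfect channel state information at the transmitter (CSIT), we determine the capacity region to within $\kappa M$ bits per message, where $M$ is the number of transmit antennas and $\kappa$ is an absolute constant. The result holds for all antenna numbers, powers and channel matrices, with or without fast fading. It gives the exact degrees of freedom (DoF) region, whose determination Wang and Varanasi posed as an open problem, and linear schemes attain that region. For Rayleigh fading we also obtain the seven-message DoF region under every hybrid model in which each channel is known either perfectly or not at all. Finally, we show that the problem changes character at four receivers. For one fixed four-user channel with two messages, linear schemes are strictly suboptimal, and finding the DoF region is equivalent to finding the Katz–Tao sum–difference exponent.

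## I. Introduction

A transmitter with several antennas can serve several receivers at once. When every message is private and the CSIT is perfect, dirty-paper coding achieves the capacity region of this broadcast channel (BC) for any number of receivers [2]. For two receivers a common message can be added. The DoF region of that problem is given in [3] and its capacity region in [4].

Wang and Varanasi [1] studied the two-user problem under hybrid CSIT, where each receiver's channel is known perfectly (P), with delay (D), or not at all (N). They found the DoF region in five of the nine models and the linear DoF (LDoF) region in the other four. They conjectured that the restriction to linear schemes is unnecessary, and reduced this to a private-message bound, which Davoodi and Jafar later proved for bounded-density channels [6]. They also singled out the three-user MIMO BC with all seven messages, for which neither the DoF nor the LDoF region was known, even with perfect CSIT.

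Earlier results for three receivers restrict either the messages or the channel. Degraded message sets are treated in [8]–[10], and it is shown in [8] that the natural extension of the two-user superposition region is not optimal. For private messages and single-antenna receivers, the LDoF regions under hybrid CSIT are given in [7]. With all seven messages, Grokop and Tse [11] found the capacity region of the combination network, which consists of independent noiseless *pipes*, each heard by a subset of the receivers. Their bounds and codes are developed further in [12]–[14].

At high power, a two-user MIMO channel is a combination network. A three-user channel need not be. With two transmit antennas and three generic single-antenna receivers, the suitably scaled noiseless outputs satisfy $y_1+y_2+y_3=0$, although no two receivers share a signal. We call this component a *plane*. At finite power there is a further difficulty: the three channel matrices and the power constraint cannot in general be split into parallel components by one change of basis.

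In this paper we prove the following.

1. With perfect CSIT, an explicit polytope lies within a constant gap of the seven-message capacity region (Theorem 1). This gives the DoF and LDoF regions, which coincide (Corollary 1).
2. Under Rayleigh fading, the two regions also coincide, and are explicit, in all hybrid models with receivers of types P and N (Theorem 2).
3. An extension of the first result to four receivers would solve an open problem of additive combinatorics, and linear schemes would not suffice (Theorem 3).

The main idea is to make the Gaussian channel simulate pipes and planes over a finite field. Parallel sums of matrices [17] take the place of intersections of subspaces. Each receiver recovers a few rounded linear functions of the input, and the transmitter chooses its input so that hashes of these functions take prescribed values. Three of the functions add up to zero, so one linear hash applied to all three produces a plane.

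Several ingredients are borrowed. A shared linear hash goes back to Körner and Marton [18], and coset codes were used for three-user BCs in [19]. Encoding by inverting a random binning follows [20]. Our submodularity inequalities adapt those of [11], [12], and the hybrid converse uses the aligned-images argument of [5].

*Notation.* The index $S$ ranges over the nonempty subsets of $\{1,2,3\}$, and $\{i,j,k\}=\{1,2,3\}$. For a set $J$ of receivers, $x[J]=\sum_{S\cap J\ne\emptyset}x_S$, and $W[J]$ is the collection of messages wanted by some receiver in $J$. The operation $(\cdot)^+$ acts on each coordinate, and $\lfloor\cdot\rfloor$ on each real and imaginary part. Logarithms are binary. The parallel sum of positive definite matrices is $A:B=(A^{-1}+B^{-1})^{-1}$. It satisfies

$$\det(A+B)\det(A:B)=\det A\det B,\qquad x^\dagger(A:B)x=\min_{u+v=x}\,(u^\dagger Au+v^\dagger Bv).\tag{1}$$

## II. System Model, DoF and LDoF

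Receiver $j$ has $N_j$ antennas and observes

$$Y_j(t)=\mathbf H_j(t)X(t)+Z_j(t),$$

where $X(t)\in\mathbb C^M$, the noise is i.i.d. $\mathcal{CN}(0,I)$, and $\frac1n\sum_{t=1}^n\mathbb E\|X(t)\|^2\le P$. The state $\mathbf H=(\mathbf H_1,\mathbf H_2,\mathbf H_3)$ is i.i.d. over time, with $\mathbb E\log(1+\|\mathbf H\|)<\infty$. This includes every fixed channel. It also includes *Rayleigh fading*, the model of [1], in which all entries are independent $\mathcal{CN}(0,1)$.

The receivers know all the states. If receiver $j$ has type P, the transmitter knows $\mathbf H_j(1),\dots,\mathbf H_j(t)$ at time $t$. If it has type N, the transmitter knows only their law.

The messages $W_S$ are independent and uniform, with rates $R_S$, and every receiver in $S$ must decode $W_S$. The capacity region $\mathcal C(P)$ is the closure of the set of rates achievable with vanishing average error probability. The DoF region $\mathbb D$ is the closure of the set of limits of $R(P)/\log P$ with $R(P)\in\mathcal C(P)$.

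A *linear scheme* sends $X(t)=\sum_SV_S(t)x_S$, where $x_S\in\mathbb C^{m_S}$ and $V_S(t)$ depends only on the CSIT at time $t$. Almost surely, each receiver must be able to recover its vectors $x_S$ linearly from its noiseless outputs. The LDoF region $\mathbb D_L\subseteq\mathbb D$ is the closure of the set of the resulting tuples $(m_S/n)$.

## III. Main Results

This section states the results and proves the converses. Achievability is proved in Sections IV and V.

### A. The rate region

Let $c=((c_S),c_0)$. We think of $c_S$ as the capacity of a pipe heard by $S$, and of $c_0$ as the capacity of a plane. Let $c^\circ$ be $c$ with $c_{123}$ replaced by zero. Table I lists thirteen linear forms $\Lambda$, each with a weight $\omega_\Lambda$.

**Table I.** The forms that define the region ($k=1,2,3$).

| $\Lambda$ | $\Lambda(x)$ | $\omega_\Lambda$ |
|---|---|---|
| $\mathsf A_k$ | $x[k]$ | 1 |
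| $\mathsf B_k$ | $x[ij]$ | 2 |
| $\mathsf C_k$ | $x[123]+x_{ij}+x_{123}$ | 2 |
| $\mathsf D_k$ | $x[123]+x[ij]+x_{123}$ | 4 |
| $\mathsf E$ | $2x[123]+x_{123}$ | 4 |

**Definition 1.** For $c\ge0$, $\mathcal R(c)$ is the set of sums $r+r'$ with $r,r'\in\mathbb R_+^7$ such that

$$\sum_Sr'_S\le c_{123},\qquad \Lambda(r)\le\Lambda(c^\circ)+\omega_\Lambda c_0\quad\text{for every }\Lambda\text{ in Table I}.\tag{2}$$

**Remark 1.** Every nonzero coefficient on the left of (2) is at least one. Hence, if $R=r+r'$ satisfies (2) with $\delta$ added to each right side, then $(R-2\delta)^+\in\mathcal R(c)$.

The converse proofs share the following lemma. A *polymatroid* is a monotone submodular set function that vanishes on the empty set. We write $g(U\mid V)=g(U,V)-g(V)$.

**Lemma 1.** Let $g$ be a polymatroid on the messages and on objects $O_1,O_2,O_3,O_{12},O_{13},O_{23}$. Let $r\in\mathbb R_+^7$ and $c\in\mathbb R^8$. Suppose that the following hold, for all $i,j,k$, up to an additive $\delta$:

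- (a) $\sum_{S\in\mathcal A}r_S\le g(W_S:S\in\mathcal A)$ for every family $\mathcal A$;
- (b) $g(W[j]\mid O_j)\le0$ and $g(O_{ij}\mid O_j)\le0$;
- (c) $g(O_k)\le c[k]+c_0$ and $g(O_i,O_j)\le c[ij]+2c_0$;
- (d) $g(O_k\mid O_i,O_j)\le c_k$ and $g(O_i,O_j\mid O_k,O_{ij})\le c_i+c_j+c_0$.

Then $\Lambda(r)\le\Lambda(c)+\omega_\Lambda c_0+O(\delta)$ for every $\Lambda$ in Table I.

*Proof.* We omit the $O(\delta)$ terms. The bounds for $\mathsf A_k$ and $\mathsf B_k$ follow from (a)–(c). Submodularity, (a) and (b) give

$$g(O_i)+g(O_j)\ge g(O_i,O_j)+g(O_{ij},W_{ij},W_{123}),\tag{3}$$

$$g(O_{ij},W_{123})+g(O_k)\ge g(O_k,O_{ij})+r_{123}.\tag{4}$$

Since $r[123]\le g(O_1,O_2,O_3)$, (d) gives

$$r[123]\le g(O_i,O_j)+c_k,\qquad r[123]\le g(O_k,O_{ij})+c_i+c_j+c_0.\tag{5}$$

By (3) and the first part of (5),

$$\mathsf C_k(r)\le c[i]+c[j]+c_k+2c_0=\mathsf C_k(c)+2c_0.$$

By (3), (4) and the second part of (5),

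$$g(O_i,O_j)+r[123]+r_{123}\le c[1]+c[2]+c[3]+c_i+c_j+4c_0=\mathsf D_k(c)+4c_0.$$

Substituting $g(O_i,O_j)\ge r[ij]$ gives the bound for $\mathsf D_k$. Substituting $g(O_i,O_j)\ge r[123]-c_k$ gives the bound for $\mathsf E$, because $\mathsf E(c)=\mathsf D_k(c)+c_k$. ∎

### B. The three-user MIMO BC with perfect CSIT

Define

$$G_j=I+\tfrac PM\mathbf H_j^\dagger\mathbf H_j,\qquad G_S=\Big(\sum_{j\in S}G_j^{-1}\Big)^{-1},\qquad f_J=\mathbb E\log\det\sum_{j\in J}G_j,$$

and

$$\begin{aligned}c_{123}&=\mathbb E\log\det G_{123},\qquad c_k=f_{123}-f_{ij},\qquad c_{ij}=f_i+f_j-f_{ij}-c_{123},\\ c_0&=f_{12}+f_{13}+f_{23}-f_1-f_2-f_3-f_{123}+c_{123}.\end{aligned}\tag{6}$$

Note that $I/3\preceq G_S\preceq G_j$ for $j\in S$. Substitution, and two uses of (1), give respectively

$$f_J=c[J]+\min(|J|,2)\,c_0,\qquad \mathbb E\log\det(G_k+G_{ij})=f_k+c_{ij}.\tag{7}$$

**Theorem 1.** There is an absolute constant $\kappa$ such that, under perfect CSIT, for all $M,N_1,N_2,N_3,P$ and every state law,

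$$R\in\mathcal C(P)\ \Rightarrow\ (R-\kappa M)^+\in\mathcal R(c^+),\qquad R\in\mathcal R(c^+)\ \Rightarrow\ (R-\kappa M)^+\in\mathcal C(P).$$

*Proof of the converse.* Rescale $X$ so that its average power is at most $M$. A *virtual output with Gram matrix $Q$* is the sequence $Q(t)^{1/2}X(t)+Z(t)$, where $Q(t)$ is a function of the state and $Z$ is fresh $\mathcal{CN}(0,I)$ noise. Let $O_S$ have Gram matrix $G_S$, and let $O_\emptyset$ have Gram matrix $I$.

For a set $\mathcal A$ of messages and virtual outputs, put $\rho(\mathcal A)=\frac1nI(W;\mathcal A\mid\mathbf H^n)$, where $W$ comprises all the messages. These objects are conditionally independent given $(W,\mathbf H^n)$, so $\rho$ is a polymatroid.

Suppose that $\mathcal A$ consists of virtual outputs whose Gram matrices sum to $Q'$, and that $\mathcal B$ contains other virtual outputs whose Gram matrices sum to $Q\succ0$. Least squares applied to $\mathcal B$ estimates $X(t)$ with error covariance $Q^{-1}$. The Gaussian maximum-entropy bound then gives

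$$\rho(\mathcal A\mid\mathcal B)\le\mathbb E\,[\log\det(Q+Q')-\log\det Q].\tag{8}$$

The power constraint gives $\rho(O_\emptyset)\le M$. By (8) and $I\preceq3G_{123}$, it follows that $\rho(O_{123})\le c_{123}+3M$.

Put $g(\cdot)=\rho(\cdot\mid O_{123})$. Order the messages arbitrarily, and let

$$r_S=g(W_S\mid\text{earlier messages}),\qquad r'_S=R_S-r_S\ge0.$$

By the chain rule, $\sum_Sr'_S=\rho(O_{123})\le c_{123}+3M$.

We apply Lemma 1 to $g$, $r$ and $c^\circ$, with $\delta=O(M)$.

- Condition (a) follows from the chain rule and submodularity.
- Since $Y_j^n$ can be simulated from $O_j$ and the states, Fano's inequality gives the first part of (b). The second part follows from (8) and $G_{ij}\preceq G_j$.
- By (8), $g(O_j:j\in J)\le f_J-c_{123}+M$. By (7), this is (c).
- By (8) and (7), $g(O_k\mid O_i,O_j)\le f_{123}-f_{ij}=c_k$ and $g(O_i,O_j\mid O_k,O_{ij})\le f_{123}-f_k-c_{ij}+M=c_i+c_j+c_0+M$. This is (d).

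Thus (2) holds up to $O(M)$. Replacing $c$ by $c^+$ only increases its right sides, and Remark 1 completes the converse. ∎

**Corollary 1.** Consider a fixed channel or Rayleigh fading, with perfect CSIT. Define $\bar c$ by (6), taking $f_J$ to be the rank of the stacked matrix $(\mathbf H_j)_{j\in J}$ and $c_{123}$ to be the dimension of the intersection of the three row spaces. Then

$$\mathbb D=\mathbb D_L=\mathcal R(\bar c).$$

For Rayleigh fading, after each $N_j$ is replaced by $\min(M,N_j)$, these numbers are $f_J=\min(M,\sum_{j\in J}N_j)$ and $c_{123}=(N_1+N_2+N_3-2M)^+$.

*Proof.* We claim that $c/\log P\to\bar c$. For the terms $f_J$ this is immediate. For large $P$, the matrix $G_j^{-1}$ is within state-dependent constant factors of $I/P$ plus the projection onto $\ker\mathbf H_j$. Hence $\log\det G_{123}/\log P$ tends to the codimension of $\sum_j\ker\mathbf H_j$, which is $\bar c_{123}$. Dominated convergence handles the expectations.

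Theorem 1 and Remark 1 now give $\mathbb D=\mathcal R(\bar c)$. Linear achievability is proved in Section V-C. ∎

**Remark 2.** The Rayleigh channel with $M=2$ and $N_1=N_2=N_3=1$ is a single plane. Its DoF region is given by the six inequalities $d[k]\le1$ and $d[123]+d_{ij}+d_{123}\le2$. It contains the point $d_{12}=d_{13}=d_{23}=\frac12$, although any two of these messages alone have sum DoF one.

### C. The three-user MIMO BC under hybrid CSIT

In this subsection the fading is Rayleigh and $N_j$ stands for $\min(M,N_j)$. The model PPP is covered by Corollary 1. The model NNN is degraded, so each message can be assigned to the weakest of its receivers, and [23] gives the region $\sum_Sd_S/\min_{j\in S}N_j\le1$. Up to relabeling, PPN and PNN remain.

For $c\in\mathbb R_+^7$, let $\mathcal G(c)$ be the Grokop–Tse region [11]. It consists of all $d\ge0$ such that $\Lambda(d)\le\Lambda(c)$ for the forms in Table I and for the two further forms $x[123]$ and $\sum_S\min(|S|,2)x_S$.

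For PPN, put $a_{12}=(N_1+N_2-M)^+$, $a_i=N_i-a_{12}$ for $i=1,2$, and $a_0=(M-N_1-N_2)^+$. Let $\mathcal P^{\rm PPN}$ be the set of $c\ge0$ such that, for some $\tau\in[0,1]$ and $u,v\ge0$,

$$\begin{gathered}(c_1,c_2,c_{12})=(1-\tau)(a_1,a_2,a_{12}),\quad c_{123}=u+v,\quad c[3]\le\tau N_3,\\ u\le\tau a_{12},\quad v+c_{13}\le\tau a_1,\quad v+c_{23}\le\tau a_2,\quad c_3\le\tau a_0.\end{gathered}\tag{9}$$

For PNN, assume that $N_2\ge N_3$ and put $a_0=M-N_1$. Let $\mathcal P^{\rm PNN}$ be the set of $c\ge0$ such that, for some $u,v,\tau_1,\tau_2,\tau_3\ge0$ with $\tau_1+\tau_2+\tau_3=1$,

$$\begin{gathered}c_3=c_{13}=0,\quad c_1=\tau_1N_1,\quad c_{123}=u+v,\\ v+c_{12}\le\tau_2N_1,\quad c_2\le\tau_2a_0,\quad c_2+c_{12}\le\tau_2N_2,\\ u\le\tau_3N_1,\quad v+c_{23}\le\tau_3a_0,\quad c_{23}+c_{123}\le\tau_3N_3.\end{gathered}\tag{10}$$

**Theorem 2.** In each of the models PPN and PNN, with $\mathcal P$ the corresponding set above,

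$$\mathbb D=\mathbb D_L=\bigcup_{c\in\mathcal P}\mathcal G(c).$$

To prepare the converse, fix a sequence of codes achieving $d$, with $n,P\to\infty$. We condition all entropies on the states, divide them by $n\log P$, and pass to a subsequence along which they converge. The resulting limits form a polymatroid.

The difference $Y_j-\lfloor\mathbf H_jX\rfloor$ has bounded variance, so it carries $O(n)$ bits about the messages even given $\bar Y_j=\lfloor\mathbf H_jX\rfloor$. Hence Fano's inequality gives $H(W[j]\mid\bar Y_j)=0$.

Let $L=\lceil\frac12\log P\rceil$. A *resolution* is a vector $s\in\{0,\dots,L\}^n$ that is a function of the messages and the type-P channels. Its limiting entropy is zero. Put

$$\theta(s)=\frac{\mathbb E\sum_ts_t}{nL},\qquad [Z]_s=\big(s,\ (\lfloor Z(t)/2^{s_t}\rfloor)_{t\le n}\big).$$

The power constraint gives $H([X]_{(L,\dots,L)})=0$.

Let $B$ be a matrix with $a$ rows that is a rational function of the current state. Then $\mathbb E\log(1+\|B\|)<\infty$. Counting the grid cells that meet the image of a cube gives

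$$H([BZ]_s\mid[Z]_{s'})\le a\,(\theta(s')-\theta(s))\qquad\text{whenever }s\le s'.\tag{11}$$

In particular, $M$ antennas of a receiver determine its remaining ones, which justifies our convention on $N_j$.

**Lemma 2.** Let receiver $j$ have type N, and let $s'$ be a resolution. There is a resolution $s\le s'$ such that

$$H(W[j]\mid[X]_s)=0,\qquad H([X]_s\mid[X]_{s'})\le N_j(\theta(s')-\theta(s)).$$

*Proof.* Let $\Omega$ consist of $W[j]$, $[X]_{s'}$ and the type-P channels. Condition on $\Omega$, and let $X'$ be an independent copy of the codeword.

For a deterministic $s\le s'$, consider the grid with side $2^{s_t}$ in slot $t$. For a cell $C$ of this grid, let $\pi_s(C)$ be $9^{-Mn}$ times the probability that $X'$ lies in $C$ or in a cell touching $C$. Then $\pi_s$ is a probability distribution. Let $C_s(x)$ denote the cell containing $x$.

Given codewords $x,x'$, let $s_t\ge0$ be the least integer such that every real coordinate of $x(t)-x'(t)$ has magnitude below $2^{s_t}$. Then $s\le s'$, and $C_s(x')$ equals or touches $C_s(x)$. Because $\mathbf H_j$ is Gaussian and independent of the codewords,

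$$\Pr(\lfloor\mathbf H_jx\rfloor=\lfloor\mathbf H_jx'\rfloor)\le2^{O(n)}\,2^{-2N_j\sum_ts_t}.$$

Summing over $x'$ gives

$$\Pr(\lfloor\mathbf H_jx\rfloor=\lfloor\mathbf H_jX'\rfloor)\le2^{O(n)}(L+1)^n\max_{s\le s'}2^{-2N_j\sum_ts_t}\,\pi_s(C_s(x)).$$

Define the resolution $s$ to be the maximizer at $x=X$. Apply $-\log$ to both sides and average over $(X,\Omega)$. By Jensen's inequality, the left side becomes at most $H(\bar Y_j\mid\Omega)$. On the right, $(L+1)^{-n}\pi_s(C)$ has total mass at most one on the pairs $(s,C)$, so Gibbs' inequality applies. After normalization,

$$H(\bar Y_j\mid\Omega)\ge H([X]_s\mid\Omega)+N_j\theta(s).$$

Add $H(W[j]\mid[X]_{s'})$ to both sides and use $H(W[j]\mid\bar Y_j)=0$ to obtain

$$H(W[j],[X]_s\mid[X]_{s'})+N_j\theta(s)\le H(\bar Y_j\mid[X]_{s'}).$$

By (11), the right side is at most $H([X]_s\mid[X]_{s'})+N_j\theta(s)$. Since $H([X]_{s'}\mid[X]_s)=0$, this gives the first claim. The right side is also at most $N_j\theta(s')$, which gives the second. ∎

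**Lemma 3.** Suppose that $V$ determines $W[k]$, $T_i$ and $T_j$. Suppose also that $(T_l,U,U_l)$ determines $W[l]$ for $l=i,j$. Let

$$\begin{gathered}c_{123}=I(T_i;T_j),\quad c_{ik}=H(T_i\mid T_j),\quad c_{jk}=H(T_j\mid T_i),\quad c_k=H(V\mid T_i,T_j),\\ c_{ij}\ge H(U),\quad c_i\ge H(U_i),\quad c_j\ge H(U_j).\end{gathered}$$

Then $d\in\mathcal G(c)$.

*Proof.* Lemma 1 applies with $g=H$, $r=d$, $c_0=\delta=0$, $O_k=V$, $O_{ij}=U$, and, for $l=i,j$, with $O_l=(T_l,U,U_l)$ and $O_{lk}=T_l$. This gives thirteen of the inequalities. Also $d[123]\le H(V,U,U_i,U_j)\le c[123]$.

For the last one, put $T=(T_i,T_j)$. Then $d[l]\le I(W[l];T)+c_l+c_{ij}$ for $l=i,j$. Because the messages are independent, their mutual information with a fixed variable is supermodular in the set of messages. Therefore

$$I(W[i];T)+I(W[j];T)\le H(T)+I(W_{ij},W_{123};V),$$

$$I(W_{ij},W_{123};V)+d[k]\le H(V)+d_{123}.$$

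Adding these bounds gives

$$d[1]+d[2]+d[3]-d_{123}\le c_i+c_j+2c_{ij}+H(T)+H(V).$$

The two sides are the values of $\sum_S\min(|S|,2)x_S$ at $d$ and at $c$. ∎

*Proof of the converse of Theorem 2.*

*The PPN case.* Apply Lemma 2 to receiver 3 with $s'=(L,\dots,L)$. Put $V=[X]_s$ and $\tau=1-\theta(s)$, so that $H(V)\le\tau N_3$.

Choose an invertible matrix, rational in $(\mathbf H_1,\mathbf H_2)$, with row blocks $B_{12},B_1,B_2,B_0$ of sizes $a_{12},a_1,a_2,a_0$, such that $B_{12}$ and $B_l$ span the row space of $\mathbf H_l$ for $l=1,2$. Let $T_0=[B_{12}X]_s$ and $T_l=(T_0,[B_lX]_s)$. Let $U$ and $U_l$ be the residues of $\lfloor B_{12}X\rfloor$ and $\lfloor B_lX\rfloor$ modulo $2^{s_t}$.

By (11), Lemma 3 applies with $k=3$ and $(c_1,c_2,c_{12})=(1-\tau)(a_1,a_2,a_{12})$. Put $u=H(T_0)$ and $v=I(T_1;T_2\mid T_0)$. Then

$$c_{123}=u+v,\qquad v+c_{l3}=H(T_l\mid T_0),\qquad c_3\le H([B_0X]_s),\qquad c[3]=H(V).$$

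Each $[B_\alpha X]_s$ has entropy at most $\tau a_\alpha$ by (11), so (9) holds.

*The PNN case.* Apply Lemma 2 first to receiver 3, starting from $(L,\dots,L)$ and obtaining $s'$. Then apply it to receiver 2, obtaining $s\le s'$. Put $\tau_1=\theta(s)$, $\tau_2=\theta(s')-\theta(s)$ and $\tau_3=1-\theta(s')$.

Use Lemma 3 with $k=2$, $V=[X]_s$, $T_1=[\mathbf H_1X]_s$ and $T_3=[X]_{s'}$. Here $U_1$ is the residue of $\lfloor\mathbf H_1X\rfloor$ modulo $2^{s_t}$, and $U,U_3$ are constant. We may therefore take $c_1=\tau_1N_1$ and $c_3=c_{13}=0$.

Both $T_1$ and $T_3$ determine $T_0=[\mathbf H_1X]_{s'}$. With $u=H(T_0)$ and $v=I(T_1;T_3\mid T_0)$, we have

$$c_{123}=u+v,\qquad v+c_{12}=H(T_1\mid T_0),\qquad v+c_{23}=H(T_3\mid T_0).$$

Complete $\mathbf H_1$ to an invertible matrix by a block $B_0$ of $a_0$ rows. Then (11), applied to the two blocks, gives the bounds on $u$, $v+c_{12}$, $v+c_{23}$ and $c_2$ in (10). The bounds on $c_2+c_{12}=H(V\mid T_3)$ and $c_{23}+c_{123}=H(T_3)$ come from Lemma 2. ∎

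### D. Four receivers

The Katz–Tao sum–difference exponent, in its entropy form [26], is

$$\gamma=\sup\frac{H(A-B)}{\max\{H(A),H(B),H(A+B)\}},$$

where the supremum is over nonconstant, finitely supported pairs of integer random variables. Its value is unknown. It satisfies $1.77<\gamma\le11/6$ [24], [25], and the recent preprint [27] lowers the upper bound slightly. The uniform distribution on pairs of distinct elements of $\{0,1,3\}$, an example from [24], already gives $\gamma\ge\log6/\log3>3/2$.

**Theorem 3.** Consider the fixed channel with $M=2$ in which four receivers observe $X_1$, $X_2$, $X_1+X_2$ and $X_1-X_2$ in unit noise. Let the only messages be $W_{123}$ and $W_4$. Then

$$\mathbb D=\{d\ge0:\ d_4\le1,\ \ d_{123}+d_4/\gamma\le1\}.$$

Every linear scheme satisfies $d_{123}+\frac23d_4\le1$, so $\mathbb D_L\ne\mathbb D$.

For generic coefficients, this message set has sum DoF $3/2$ [28]. Related links between DoF and additive combinatorics are known for interference channels [29].

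*Proof of the converses.* The bound $d_4\le1$ is clear. Let $(A,B)=(\lfloor X_1^n\rfloor,\lfloor X_2^n\rfloor)$. As in Section III-C, the outputs may be replaced by $A,B,A+B,A-B$ at a cost of $O(n)$ bits. Fano's inequality and the power constraint give

$$nR_4\le H(A-B\mid W_{123})+O(n),\qquad nR_{123}+H(T\mid W_{123})\le n\log P+O(n)$$

for each $T\in\{A,B,A+B\}$.

It remains to show that $H(A-B\mid W_{123})\le\gamma\max_TH(T\mid W_{123})$. Take one independent copy of $(A,B)$ from each conditional law given $W_{123}$, and concatenate the copies. Map the resulting integer vectors to $\mathbb Z$ by a homomorphism that is injective on the finitely many values involved. The definition of $\gamma$ then gives the inequality.

For a linear scheme, let $\mathcal V\subseteq\mathbb C^n\times\mathbb C^n$ be the signal space of $W_4$. It has dimension $m_4$, and $(x,y)\mapsto x-y$ is injective on it. Each of the maps $x$, $y$, $x+y$ has rank at most $n-m_{123}$ on $\mathcal V$.

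The kernels of these three maps on $\mathcal V$ are linearly independent. Indeed, suppose that $(0,y)+(x,0)+(z,-z)=0$ with all three terms in $\mathcal V$. Then $(z,z)=(0,y)-(x,0)\in\mathcal V$, so $z=x=y=0$. Hence $3(m_4-n+m_{123})\le m_4$, which is the stated bound. ∎

## IV. Broadcasting over Pipes and Planes

The achievability proofs for three users reduce to the following noiseless problem over a field $\mathbb F$. A pipe $S$ delivers a chosen symbol to the receivers in $S$. A plane delivers $y_j$ to receiver $j$, where $(y_1,y_2,y_3)$ is any chosen triple with sum zero.

**Theorem 4.** Let $\mathbb F$ have characteristic other than two, and let $c\ge0$. Suppose that $nc_S-o(n)$ pipes $S$ and $nc_0-o(n)$ planes are available. If $R\in\mathcal R(c)$, or if $c_0=0$ and $R\in\mathcal G(c)$, then a zero-error linear code conveys $nR_S-o(n)$ symbols of each message $W_S$.

*Proof.*

*Step 1: conversions.* Table II lists linear codes that turn some components into others. Conversions 1–5 are those of [11]. In conversion 8, the symbols $x,y,z$ belong to the new pipes $12,13,23$, and each receiver obtains two independent equations in its two symbols.

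**Table II.** Conversions.

| No. | Consumes | Produces | Code |
|---|---|---|---|
| 1 | $123$ | $ij$ | relabel |
| 2 | $ij$ | $i$ | relabel |
| 3 | $i,\ j$ | $ij$ | repeat |
| 4 | $k,\ ij$ | $123$ | repeat |
| 5 | $12,\ 13,\ 23$ | $123,\ 123$ | send $x,\ y,\ x+y$ |
| 6 | plane | $i,\ j$ | choose $y_i,y_j$ freely |
| 7 | plane, $i$ | $ij,\ ik$ | choose $y_j,y_k$ and send $y_j$ on pipe $i$ |
| 8 | two planes | $12,\ 13,\ 23$ | send $(x+y,\ z-x,\ -y-z)$ and $(y,\ 2z,\ -y-2z)$ |

Let $\Delta_o\in\mathbb Z^8$ be the change in the stock of components caused by conversion $o$, with a particular choice of indices. We claim that there are $\lambda_o\ge0$ such that

$$c+\sum_o\lambda_o\Delta_o\ge(R,0).\tag{12}$$

For $R\in\mathcal G(c)$, this statement with conversions 1–5 is the theorem of Grokop and Tse [11, Theorem 4.1 and Section 5.1].

For $R=r+r'\in\mathcal R(c)$, the pipes $123$ carry $r'$ by relabeling. It therefore suffices to prove (12) for $c^\circ$ and $r$. By Farkas' lemma, we must show that

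$$\sum_Sw_Sr_S\le\sum_Sw_Sc_S^\circ+w_0c_0\tag{13}$$

for every $w\in\mathbb R_+^8$ such that $w\cdot\Delta_o\le0$ for all $o$.

*Step 2: proof of (13).* Put

$$b_k=w_i+w_j-w_{ij},\quad \beta=\tfrac12\sum_kb_k,\quad \nu=\sum_kw_k-w_{123},\quad \mu=\sum_kw_k-w_0.$$

The constraints from conversions 2–8 become

$$0\le b_k\le\min(w_i,w_j),\qquad\nu\ge\max(b_k,\beta),\qquad\mu\le\min(w_k,\ b_i+b_j,\ \beta).$$

Regard each form in Table I as a weight vector, with $w_0=\omega_\Lambda$. In the coordinates $(w_1,w_2,w_3;\,b_1,b_2,b_3;\,\nu;\,\mu)$, and up to permutation, the forms are

$$\begin{aligned}\mathsf A_1&=(1,0,0;\,0,0,0;\,0;\,0),&\mathsf B_1&=(0,1,1;\,1,0,0;\,1;\,0),\\ \mathsf C_1&=(1,1,1;\,0,1,1;\,1;\,1),&\mathsf D_1&=(1,2,2;\,2,1,1;\,2;\,1),\\ \mathsf E&=(2,2,2;\,2,2,2;\,3;\,2).\end{aligned}$$

Relabel so that $b_1\ge b_2\ge b_3$, and let $m=\min(w_1,w_2,w_3,\beta,b_2+b_3)$. Then $m\ge\mu$, $m\ge b_2$, and $w_2,w_3\ge b_1$.

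*Case 1: $b_1\ge b_2+b_3$.* The nonnegative combination

$$(b_1-b_2-b_3)\mathsf B_1+(m-b_2)\mathsf C_2+(m-b_3)\mathsf C_3+(b_2+b_3-m)\mathsf D_1$$

has coordinates $(m,b_1,b_1;\,b_1,b_2,b_3;\,b_1;\,m)$.

*Case 2: $b_1<b_2+b_3$.* Let $m'=\max(m,b_1)$, so that $m'\le\beta$. The nonnegative combination

$$(m'-b_1)\mathsf C_1+(m-b_2)\mathsf C_2+(m-b_3)\mathsf C_3+(m'-m)\mathsf D_1+(\beta-m')\mathsf E$$

has coordinates $(m,m',m';\,b_1,b_2,b_3;\,\beta;\,m)$.

In either case, add nonnegative multiples of the $\mathsf A_k$ to raise the first three coordinates to $w_1,w_2,w_3$. The resulting vector $w'$ agrees with $w$ on singletons and pairs, and it has $w'_{123}\ge w_{123}$ and $w'_0\le w_0$. By (2), inequality (13) holds for $w'$. Since $c^\circ_{123}=0$, it also holds for $w$.

*Step 3: scheduling.* Use $K=\lfloor\sqrt n\rfloor$ rounds, and perform conversion $o$ exactly $\lfloor n\lambda_o/K\rfloor$ times in each round. Throughout round $l$, the stock is

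$$n\Big(c+\frac lK\sum_o\lambda_o\Delta_o\Big)+o(n).$$

The main term is nonnegative by (12). Borrowing $o(n)$ components of each kind therefore makes every conversion possible, and leaves at least $nR_S-o(n)$ pipes $S$ at the end. The composite code is linear.

Finally, restrict each message to the subspace on which its contribution to all the borrowed components vanishes. This costs $o(n)$ symbols per message. The borrowed components then carry only zeros and can be removed. ∎

## V. Achievability Proofs of Theorems 1–3

We use two standard facts about i.i.d. pairs $(A_t,B_t)$, where $A_t$ has a finite alphabet.

*Slepian–Wolf coding* [22]. For every $\lambda>H(A\mid B)$, there is a function of $A^n$ with at most $2^{n\lambda}$ values from which, together with $B^n$, the sequence $A^n$ can be recovered with vanishing error probability.

*Leftover hashing* [21]. Let $B_t$ also have a finite alphabet, and let $F$ be any random variable with at most $2^{n\eta}$ values. Regard $A^n$ as a vector over a finite field. Let $\varphi$ be an independent, uniformly random linear map into a space of size at most $2^{n\lambda}$, where $\lambda<H(A\mid B)-\eta$. Then, up to $o(1)$ in total variation, $\varphi(A^n)$ is uniform and independent of $(\varphi,B^n,F)$. The error bound does not depend on the field.

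### A. Theorem 1 for a fixed channel

Rescale as in the converse, and let $X\sim\mathcal{CN}(0,I)$. All constants implied by $O(M)$ are absolute.

*Step 1: rounded linear functions.* Let $G=G_1+G_2+G_3$, and let $\Gamma$ be the $3M\times M$ stack of the matrices $G_j^{1/2}$. Then $\Pi=I-\Gamma G^{-1}\Gamma^\dagger$ is an orthogonal projection with $\Pi\Gamma=0$. Let $\Pi_j$ be its $j$th block of $M$ columns, and put $K_j=\Pi_jG_j^{1/2}$. Then

$$K_1+K_2+K_3=0,\qquad K_i^\dagger K_i=G_i-G_iG^{-1}G_i=G_i:(G_j+G_k).$$

Define

$$q_S=\lfloor G_S^{1/2}X\rfloor,\qquad e_j=\lfloor K_jX\rfloor,\qquad\xi=e_1+e_2+e_3.$$

Every real coordinate of the carry $\xi$ lies in $\{-2,-1,0\}$.

Let $\mathcal L_j$ be the list consisting of $e_j$ and the four variables $q_S$ with $j\in S$. Call $B^\dagger B$ the Gram matrix of $\lfloor BX\rfloor$. The Gram matrices in $\mathcal L_j$ have a sum between $G_j$ and $5G_j$. Given $Y_j$, the vector $X$ is Gaussian with covariance $G_j^{-1}$. Lemma 4 in the Appendix therefore gives

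$$H(\mathcal L_j\mid Y_j)=O(M).\tag{14}$$

*Step 2: entropy bounds.* By Lemma 4, any list of the variables $q_S,e_j$ whose Gram matrices sum to $Q$ has entropy $\log\det(I+Q)+O(M)$. Write $\gtrsim$ for an inequality that holds up to $O(M)$. Then

$$\begin{aligned}H(q_{123})&\gtrsim\log\det G_{123}=c_{123},\\ H(q_{ij}\mid\mathcal L_k)&\gtrsim\log\det(G_k+G_{ij})-f_k=c_{ij},\\ H(e_i\mid\mathcal L_j,q_{ik})&\gtrsim\log\det(G_j+K_i^\dagger K_i)-\log\det(G_j+G_{ik})\gtrsim c_0,\\ H(q_k\mid\mathcal L_i,\mathcal L_j,\xi)&\gtrsim f_{123}-f_{ij}=c_k.\end{aligned}\tag{15}$$

The second line uses (7). The third uses Lemma 5 in the Appendix, (7), and the identity $f_{ij}+f_{jk}-f_{123}-f_j-c_{ik}=c_0$.

Arrange nine of the variables in the order

$$q_{123},\ q_{12},\ q_{13},\ q_{23},\ e_1,\ e_2,\ q_1,\ q_2,\ q_3.\tag{16}$$

The predecessors of each variable are determined by its conditioning in (15), where we take $j=2$ for $e_1$ and $j=1$ for $e_2$. For $q_k$, note that $e_k=\xi-e_i-e_j$.

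Now reduce all the variables modulo an odd prime $p$. Choose $p$ so large that each variable has entropy at most one bit given its residue. This is possible because the entropies are finite. Then, given its predecessors, each residue in (16) has entropy at least $c_\alpha-O(M)$, where $c_\alpha$ is its entry in (15).

*Step 3: hashing.* Take $n$ independent copies. Let $F$ consist of $\xi^n$ and Slepian–Wolf indices for the three lists of residues $\mathcal L_j^n$. By (14), $F$ has at most $2^{nO(M)}$ values, and receiver $j$ can recover $\mathcal L_j^n$ from $(Y_j^n,F)$.

Let $c'=(c-\kappa'M)^+$, with $\kappa'$ a sufficiently large absolute constant. Choose eight independent random $\mathbb F_p$-linear maps $\varphi_\alpha$, with $\lfloor nc'_\alpha/\log p\rfloor$ output symbols each. Put

$$\Phi=\big((\varphi_S(q_S^n))_S,\ \varphi_0(e_1^n),\ \varphi_0(e_2^n)\big).$$

Apply leftover hashing in the order (16). Each hash is asymptotically uniform given $F$, all the maps, and the preceding variables. These determine all the earlier hashes, so using $\varphi_0$ twice causes no difficulty. Hence we can fix the maps so that, up to $o(1)$ in total variation, $\Phi$ is uniform and independent of $F$.

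Every receiver in $S$ can compute $\varphi_S(q_S^n)$. Receivers 1 and 2 can compute $\varphi_0(e_1^n)$ and $\varphi_0(e_2^n)$ respectively, and receiver 3 can compute

$$\varphi_0(e_3^n-\xi^n)=-\varphi_0(e_1^n)-\varphi_0(e_2^n).$$

Thus $\Phi$ is the input of a collection of pipes and planes, and each receiver can compute its own outputs.

*Step 4: the code.* Let $R\in\mathcal R(c')$, and let $v(W)$ be the input of the pipes and planes prescribed by Theorem 4. For now, let all terminals share $F$, drawn from its marginal law, and an independent uniform dither $D$.

The transmitter sets $\Phi=v(W)+D$ and draws $X^n$ from its conditional law given $(\Phi,F)$. It sends zero if this law is undefined or if $\|X^n\|^2>(1+\epsilon)nM$.

By Step 3, the law of $(X^n,\Phi,F)$ is within $o(1)$ of its law under i.i.d. inputs. With probability tending to one, each receiver therefore recovers its outputs, subtracts the dither, and decodes its messages. Fix the shared and private randomness at values for which the average error probability is small. Padding the block to length $(1+\epsilon)n$ meets the power constraint.

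Letting $\epsilon\to0$ gives $\mathcal R(c')\subseteq\mathcal C(P)$. Since $c'\ge c^+-\kappa'M$, Remark 1 completes the proof. ∎

### B. Theorem 1 with fading

Choose a compact set of states outside which each log-determinant in (6) contributes at most one bit in absolute expectation. Partition this set into finitely many cells. Make the cells so small that, within each, every $G_j$ lies between one half and twice its value at a representative state.

For a cell of probability $\pi>0$, carry out Steps 1–3 on $\lfloor n\pi\rfloor$ independent Gaussian vectors, using the representative's matrices. Use the same prime for all cells. The true channel enters only through (14), which remains valid with $(Y_j,\mathbf H)$ in place of $Y_j$. Together the cells supply at least $n(c_\alpha-O(M))^+/\log p-o(n)$ components of each kind $\alpha$. Apply Step 4 to their union.

The transmitter generates all the vectors in advance. In each slot it sends the next unsent vector of the current cell, or zero if there is none. This uses only causal CSIT. After $(1+\epsilon)n$ slots, all the vectors have been sent with probability tending to one. ∎

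### C. Linear schemes for Corollary 1

We use the classical decomposition of three subspaces [15], which is also used for broadcasting in [16]. A finite-dimensional space with three given subspaces is a direct sum of pieces of two kinds, compatible with all three subspaces. One kind is a line that each subspace either contains or meets trivially. The other is a two-dimensional space that they meet in three distinct lines.

Apply this to the row spaces of the current channel matrices. After changes of basis at all terminals, each slot becomes a collection of pipes and planes over $\mathbb C$. Counting dimensions gives the first identity in (7), so the numbers of these components are $\bar c$. Theorem 4 now gives $\mathcal R(\bar c)\subseteq\mathbb D_L$. ∎

### D. Theorem 2

By Theorem 4, it suffices to create the pipes $c\in\mathcal P$ linearly. A type-N receiver almost surely resolves any $N_j$ or fewer linearly independent streams, because the precoder is independent of its channel.

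*The PPN case.* Use the coordinates $B_{12}X,B_1X,B_2X,B_0X$ from the converse. In a fraction $1-\tau$ of the slots, the first three blocks serve as pipes $12$, $1$ and $2$.

In each remaining slot, take integers $(c_{13},v,c_{23},u,c_3)$ that satisfy (9) with $\tau=1$. Place $u$ symbols on $B_{12}X$, and place $v$ further symbols on both $B_1X$ and $B_2X$. Place $c_{l3}$ symbols on $B_lX$ for $l=1,2$, and $c_3$ symbols on $B_0X$. Receiver 3 resolves all of them.

With the variables in the order shown, each constraint involves consecutive variables with unit coefficients. The constraint matrix is therefore totally unimodular, and time sharing between integer points gives every real solution.

*The PNN case.* In a fraction $\tau_3$ of the slots, send a total of $nu$ symbols on $\mathbf H_1X$ and $n(v+c_{23})$ symbols on $B_0X$, with at most $N_3$ symbols per slot. Receivers 2 and 3 resolve them.

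In a fraction $\tau_2$ of the slots, repeat $nv$ of the latter symbols on $\mathbf H_1X$. Also send $nc_{12}$ new symbols on $\mathbf H_1X$ and $nc_2$ on $B_0X$, with at most $N_2$ new symbols per slot. Receiver 2 subtracts the repeated symbols and resolves the new ones. The remaining slots serve receiver 1 alone.

The constraints for each kind of slot are again totally unimodular, so (10) makes this schedule possible up to $o(n)$ symbols. ∎

### E. Theorem 3

The point $(d_{123},d_4)=(1,0)$ is clearly achievable, so it suffices to approach $(1-1/\gamma,\,1)$. Fix $(A,B)$ with $H(A-B)=h>0$ and $\max\{H(A),H(B),H(A+B)\}=h/\gamma'$.

Choose a prime $p$ between $\sqrt P/4$ and $\sqrt P/2$, and take $\ell=\lceil(1+\epsilon)(\log p)/h\rceil$ independent copies of $(A,B)$. For large $p$, reduction modulo $p$ is injective on the support of $A-B$. Leftover hashing then gives a linear map $\varphi:\mathbb F_p^\ell\to\mathbb F_p$ with

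$$H(\varphi(A^\ell-B^\ell))=(1-o(1))\log p.$$

Let $U$ be independent and uniform on $\mathbb F_p$. On each of the two real dimensions of the channel, use the inputs

$$X_1=U+\varphi(A^\ell),\qquad X_2=U+\varphi(B^\ell),$$

represented in $\{0,\dots,p-1\}$. Each noiseless output is an integer with entropy $O(1)$ given the noisy output. Modulo $p$, the four noiseless outputs are

$$U+\varphi(A^\ell),\quad U+\varphi(B^\ell),\quad2U+\varphi(A^\ell+B^\ell),\quad\varphi(A^\ell-B^\ell).$$

Encode $W_{123}$ in $U$ and $W_4$ in $(A^\ell,B^\ell)$, using independent random codebooks. Per real dimension, this achieves

$$R_{123}=\log p-\ell h/\gamma'-O(1),\qquad R_4=(1-o(1))\log p.$$

Letting $P\to\infty$, then $\epsilon\to0$ and $\gamma'\to\gamma$, completes the proof. ∎

## VI. Conclusion

With perfect CSIT, eight log-determinants describe the seven-message capacity region of every three-user MIMO Gaussian BC to within a constant number of bits per transmit antenna. We have not optimized the constant. The result yields the exact DoF region and shows that linear schemes attain it. Linear schemes remain DoF-optimal under Rayleigh fading when some of the channels are unknown to the transmitter.

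Two questions remain open. One is the three-user problem in which some channels are known with delay. The other is the DoF region for four or more receivers with generic channels and all messages. Theorem 3 concerns one particular channel, so it does not rule out an explicit answer in the generic case.

## Appendix

**Lemma 4.** If $V\in\mathbb C^m$ is complex Gaussian, circularly symmetric about its mean, with covariance $\Sigma$, then $H(\lfloor V\rfloor)=\log\det(I+\Sigma)+O(m)$.

*Proof.* Write $h$ for differential entropy. Let $U$ be independent and uniform on $[0,1)^{2m}$. Then $H(\lfloor V\rfloor)=h(\lfloor V\rfloor+U)$, and $\lfloor V\rfloor+U=V+\Delta$ with $\|\Delta\|^2\le2m$. The cross-entropy bound against $\mathcal{CN}(\mathbb EV,I+\Sigma)$ gives

$$H(\lfloor V\rfloor)\le\log\det(I+\Sigma)+m\log\pi+(2m+4m)\log e.$$

For the other direction, let $Z\sim\mathcal{CN}(0,I)$ be independent of $V$. Given $\lfloor V\rfloor$, each complex coordinate of $V+Z$ has variance at most $3/2$. Hence

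$$H(\lfloor V\rfloor)\ge h(V+Z)-h(V+Z\mid\lfloor V\rfloor)\ge\log\det(I+\Sigma)-m\log\tfrac32.\qquad∎$$

**Lemma 5.** For positive definite $M\times M$ matrices $A,B,C$,

$$\det\big(B+A:(B+C)\big)\ge6^{-M}\,\frac{\det(A+B)\det(B+C)}{\det(A+B+C)}.$$

*Proof.* Let $E=A:(B+C)$. Given $x$, use (1) to choose $u+v=x$ with $x^\dagger Ex=u^\dagger Au+v^\dagger(B+C)v$. Then

$$x^\dagger\big((A+B):(B+C)\big)x\le x^\dagger Ex+u^\dagger Bu\le x^\dagger Ex+2x^\dagger Bx+2v^\dagger Bv\le3x^\dagger(B+E)x.$$

Take determinants, apply (1), and use $A+2B+C\preceq2(A+B+C)$. ∎
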